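# Optimal Tile Complexity for the Randomized Self-Assembly of Exact Squares

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doty (*Randomized Self-Assembly for Exact Shapes*, SIAM J. Comput. 2010) showed that for each $\delta>0$, a temperature-2 system with $O(\log\frac1\delta)$ tile types can be programmed through tile concentrations to build any sufficiently large $n\times n$ square with probability at least $1-\delta$. We show that the least number of tile types that does this for every $n\ge2$ is

$$\left(\tfrac12+o(1)\right)\frac{\log\log(1/\delta)}{\log\log\log(1/\delta)}\qquad\text{as }\delta\to0.$$

The lower bound holds at every temperature. The construction works at temperature 1 and fails with probability at most $n^{-\log(1/\delta)}$. In particular, one noncooperative tile set, independent of $\delta$, builds all squares with error tending to 0. We prove that no fixed tile set has error decaying faster than polynomially in $n$. Finally, we answer a question of Doty in the negative: no fixed tile set can represent $n$ in an assembly of size $n^{o(1)}$. With $k$ tile types, the optimal size is $n^{(2+o(1))/k}$.

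## 1 Introduction

In Winfree's abstract Tile Assembly Model [14], square tiles attach one at a time to a seed whenever their matching glues have total strength at least the *temperature*. At temperature 2, a tile can be made to depend on two neighbors, and this cooperation supports computation. At temperature 1, any single bond suffices. A standard benchmark is the number of tile types needed to assemble an $n\times n$ square. For deterministic assembly it is $\Theta(\log n/\log\log n)$ for almost all $n$ [1, 12].

*Tile concentration programming* fixes the tile set and supplies $n$ through the concentrations, which determine the odds when several attachments compete. Becker, Rapaport, and Rémila [3] controlled the expected side of a square in this way. Kao and Schweller [9] controlled it approximately with high probability, and Doty [6] controlled it exactly. Doty's theorem gives, for each $\delta>0$, a temperature-2 system that builds every sufficiently large square with probability at least $1-\delta$. It has $\Theta(\log\frac1\delta)$ tile types. Small squares can be included by switching extra types on and off [6, Section 7.1]. To our knowledge this bound has not been improved, and no matching lower bound was known.

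Other work on randomized assembly addresses different shapes or fixed concentrations. Kundeti and Rajasekaran [10] treat rectangles of fixed aspect ratio. Chandran, Gopalkrishnan, and Reif [4] study lines, and Bajaj, Fu, and Schweller [2] recently determined the cost of high confidence in that setting. At temperature 1 with equal concentrations, Cook, Fu, and Schweller [5] build an exact square from $O(\log^2n+\log n\log\frac1\delta)$ types. Furcy and Summers [7] reduce this to $O(\log n+\log\frac1\delta)$. Both need a new tile set for each $n$.

We determine the number of tile types needed to build all squares with error $\delta$, including the leading constant. It is doubly logarithmic in $1/\delta$, up to a lower-order factor, and cooperation does not change it asymptotically. The construction also removes the dependence of the tile set on $\delta$ from Doty's theorem. For each $a\ge1$, one temperature-1 system builds every $n\times n$ square with error at most $n^{-a}$. We show that this polynomial rate is the best possible.

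Doty also showed that for each $\epsilon>0$, some tile set writes $n$ in an assembly of size $O(n^\epsilon)$. He asked whether one tile set can do so for all $\epsilon$ at once [6, Question 7.1]. We show that it cannot, and we find the asymptotically optimal exponent.

Several ingredients come from earlier work. Reading a bit by racing a path against a possible obstacle is due to Cook, Fu, and Schweller [5]. Recovering pieces of $n$ from sample frequencies follows [6, 9], and testing successive scales until one fits appears in [6, Section 6.3]. Making a step reliable by slowing its competitor is familiar from stochastic reaction networks [13]. Storing about $\log k$ bits in each of $k$ tile types is the principle of [1], although we store them in the order of the concentrations rather than in the glues.

Section 2 defines the model. Section 3 gives the construction, and Section 4 proves that it is optimal. Section 5 answers Doty's question. Section 6 discusses limitations and open questions.

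## 2 The Tile Assembly Model and Ranked Assembly

Logarithms are base 2 unless written $\ln$. A *tile type* is a unit square with a glue on each side, consisting of a label and a nonnegative integer strength. Abutting glues bind if they are equal, and mismatches are allowed. An *assembly* is a partial map from $\mathbb Z^2$ to tile types. A *tile assembly system* (TAS) $\mathcal T=(T,\sigma,\tau)$ consists of a finite set of types, a finite stable seed assembly, and a temperature. It is *singly seeded* if $\sigma$ is one tile.

A *concentration assignment* is a function $\rho:T\to[0,\infty)$. Types of concentration 0 are regarded as absent. A *move* places a type that is present on an empty cell where it binds with total strength at least $\tau$. Starting from $\sigma$, the assembly process repeatedly chooses a move with probability proportional to the concentration of its type, and it halts when there is no move. This is the process of [6]: the probability of a move is the product of the frontier selection and tile selection probabilities defined there. If $|T|=k$, an assembly of at most $N$ tiles has at most $4kN$ moves.

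Let $S_n=\{1,\dots,n\}^2$. We say that $\mathcal T$ *builds $S_n$ with error $\delta$* if, for some $\rho$, the process halts in a translate of $S_n$ with probability at least $1-\delta$.

A *ranking* gives each type that is present an integer *rank* and a positive *weight*. The *ranked process* considers only the available moves of least rank, and chooses among them in proportion to weight. An assignment $\rho$ is *$\Gamma$-separated* for the ranking if it is proportional to the weights within each rank, and $\rho(t)\ge\Gamma\rho(t')$ whenever $t$ has smaller rank than $t'$. Such assignments exist for every $\Gamma$.

**Lemma 2.1.** *Let $|T|=k$ and let $\rho$ be $\Gamma$-separated. The assembly process and the ranked process can be coupled so that, with probability at least $1-4kN^2/\Gamma$, they agree until they halt or exceed $N$ tiles.*

*Proof.* A move whose rank is not the least available has probability at most $1/\Gamma$. Conditioned on avoiding such moves, the next move is distributed as in the ranked process. There are at most $4kN$ moves at each of at most $N$ steps. □

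We use the Chernoff and Hoeffding bounds [8, 11] in the following forms. Let $Y$ be binomial with parameters $m,p$ and mean $\mu$, and let $\varphi(x)=\ln x-1+1/x$. For $\theta>\mu$ and $0<\gamma<1$,

$$\Pr[Y\ge\theta]\le e^{-\theta\varphi(\theta/\mu)},\qquad \Pr[Y\le(1-\gamma)\mu]\le e^{-\gamma^2\mu/2},\qquad \Pr[|Y/m-p|\ge\gamma]\le2e^{-2m\gamma^2}.\tag{2.1}$$

## 3 Constructing Every Square at Temperature 1

Our main result is the following.

**Theorem 3.1.** *For each $0<\delta\le\frac12$ there is a singly seeded TAS $\mathcal T_\delta=(T,\sigma,1)$ that, for every $n\ge2$, builds $S_n$ with error $n^{-\log(1/\delta)}\le\delta$, using strictly positive concentrations. As $\delta\to0$,*

$$|T|\le\left(\tfrac12+o(1)\right)\frac{\log\log(1/\delta)}{\log\log\log(1/\delta)}.$$

Multiplying all strengths by $\tau$ gives the same result at any temperature $\tau$. Taking $\delta=2^{-a}$ gives the following.

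**Corollary 3.2.** *For each $a\ge1$, a single temperature-1 TAS builds $S_n$ with error $n^{-a}$ for every $n\ge2$. Hence one fixed TAS meets every error bound $\delta>0$ for all sufficiently large $n$.*

### 3.1 Intuitive Idea of the Construction

Write $D=\log(1/\delta)$. A square has room for about $n^2$ random samples, and error $2^{-D}$ calls for about $D$ of them. So once $n$ exceeds $D^{1/2+o(1)}$, we can recover $n$ by sampling, provided that nearly the whole area of the square is used for samples.

Smaller values of $n$ have only about $\frac12\log D$ bits. We store these bits in the order of the concentrations, which can be read with arbitrarily small error. The order of $k$ types holds about $k\log k$ bits, and this accounts for the bound in Theorem 3.1.

Both methods run on a machine that grows as a square spiral. The machine need not know the size of the square in advance. Once it has learned $n$, it keeps circling until the spiral has the right size and then closes the boundary. We design everything for the ranked process and apply Lemma 2.1 at the end.

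### 3.2 Walkers

All positive glues have strength 1, and each label includes an arrow perpendicular to its edge. Each type other than the seed has one *input* glue, whose arrow points into the tile. All other positive glues are *outputs* and point out. By induction, input sides are never exposed. Thus a tile can attach exactly where its input faces a matching output.

A *walker* is a finite-state program that lays a self-avoiding path from the seed. Each instruction has its own glues, and the last tile placed by an instruction outputs the glues of the next. Let $\vec p$ be the end of the path, let $\vec u,\vec v$ be perpendicular unit vectors, and fix an integer $L\ge0$. There are four instructions, each using $O(1)$ tile types.

- **Step.** Place a tile of rank 1 on the empty cell $\vec p+\vec u$.
- **Flip.** Take a step and branch on a coin of bias $p$. Two types of rank 1, with weights $p$ and $1-p$, share the same input. If $p\in\{0,1\}$, the unwanted type instead gets rank 2 and is never placed.
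- **Wait$(\ell)$**, for $1\le\ell\le L$. Take a step using a tile of rank $2\ell+2$.
- **Probe.** Move to $\vec p+\vec v$, and branch on whether $\vec p+\vec u$ was occupied.

For a probe, the tile at $\vec p$ has outputs in both directions. The output toward $\vec u$ starts a path of three rank-1 tiles through $\vec p+\vec u$, $\vec p+\vec u+\vec v$, and $\vec p+\vec v$. The output toward $\vec v$ accepts one tile of rank 2. We use a probe only when $\vec p+\vec v$ is empty, and when $\vec p+\vec u+\vec v$ is empty if $\vec p+\vec u$ is.

If $\vec p+\vec u$ is empty, the three-tile path wins and covers the other output. If it is occupied, only the rank-2 tile can attach. In both cases the type placed at $\vec p+\vec v$ records the answer, and no earlier walker glue remains exposed.

A walker tile may also have a side output that places auxiliary tiles. These are *marks* and *leads*, of rank 0, and *data tiles*. A data tile has a *level* $\lambda\in\{1,\dots,L\}$ and rank $2\lambda+1$. Marks and leads therefore attach before the walker continues. Data tiles attach only while it waits, and Wait$(\ell)$ admits exactly the levels $\lambda\le\ell$.

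Finally, there are four *filler* types of rank $2L+3$, one for each input side, with filler outputs on their other three sides. Every unused side of a non-seed tile has a filler output, unless we declare the side *sealed*, with strength 0. Until it halts, the walker always has a move of rank at most $2L+2$, so no filler attaches before then.

### 3.3 A Machine That Runs on a Spiral

A *spiral machine* with parameters $G,b,L$ is a Turing machine with one initially blank, one-way infinite tape over a fixed alphabet. It also has a *segment*, which is an initially empty row of bits. Its *setting* consists of coin biases $p_i\in[0,1]$ and, for each $1\le g\le G$, levels

$$1\le\lambda_{g,1}<\dots<\lambda_{g,b}\le L.$$

Instead of an ordinary step, a state may perform one of the following operations, each counted as one step.

- **grow** appends a 0 to the segment.
- **fill$(i)$** replaces every bit of the segment by an independent flip of coin $i$.
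- **halve** reduces the number $z$ of 1s in the segment to $\lfloor z/2\rfloor$ and branches on $z\bmod2$.
- **race$(g,o)$**, for $o\in\{1,2\}$, returns $\lceil(X+o)/2\rceil$. Here $X=|\{i:\lambda_{g,i}\le\ell\}|$ and $\ell$ is the length of the segment. The next state depends only on the returned value.

Races are allowed only after the first $b$ steps and only when $1\le\ell\le L$. A machine without races has $G=b=L=0$.

**Lemma 3.3.** *There is an absolute constant $c_0$ with the following property. For every spiral machine $M$ with $Q$ states, there is a singly seeded temperature-1 TAS with*

$$Gb+O(Q+G+b+L)$$

*tile types such that, for every $n\ge c_0$ and every setting of $M$, some ranked process halts in $S_n$ with at least the probability that $M$ outputs $n$ within $n/c_0$ steps. The seed has one positive glue, on its north side, and exactly one type attaches to it.*

The next three subsections prove the lemma.

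#### 3.3.1 The Route

Divide the plane into $c\times c$ *blocks* indexed by $\mathbb Z^2$, where $c$ is a sufficiently large even constant. *Ring* $r$ consists of the blocks $(i,j)$ with $\max(|i|,|j|)=r$. In *lap* $r$, for $r=2,3,\dots$, the walker enters block $(1-r,r)$ heading north. It goes clockwise around ring $r$ and finishes in block $(-r,r)$.

The walker turns right in the *turn blocks* $(1-r,r)$, $(r,r)$, $(r,-r)$, and $(-r,-r)$. The other blocks are *straight*. They form the north, east, south, and west *arms* of the lap. Each arm lies between two turn blocks; the west arm is followed by the first block of the next lap. The inner neighbors of the blocks of an arm in lap $r+1$ are, in order:

1. the turn block preceding that arm in lap $r$;
2. the blocks of that arm in lap $r$;
3. the turn block following that arm in lap $r$.

Give each block local coordinates $0\le x,y<c$. The coordinate $x$ increases in the direction in which the walker enters, and $y$ increases to its left, which is outward. The walker always enters at $(0,c-1)$. The seed is the entry cell of block $(-1,2)$.

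In a straight block the walker does the following (Figure 1).

1. It descends column 0 to $(0,1)$.
2. It follows row 1 to $(c-1,1)$, probing $(x,0)$ for every even $x$. These probes have $\vec u$ pointing down and $\vec v$ pointing forward.
3. It steps to row 2, returns to $(1,2)$, and climbs column 1 to the top row.
4. It follows the top row into the next block. At any chosen $x\in\{2,4,\dots,c-2\}$ it places a mark, a single tile at $(x,c)$.

```
      x = 0 1 2 3 4 5 6 7
              *   *   *      possible marks
 y = 7    v > > > > > > >
  ...     v ^
 y = 2    v ^ < < < < < <
 y = 1    > > > > > > > ^
 y = 0    ?   ?   ?   ?      probed cells
```
*Figure 1: The route through a straight block, drawn for $c=8$. Detours made by probes are omitted.*

Marks land on probed cells of the outer neighbor. So each straight block reads a symbol from its inner neighbor and then writes a symbol for its outer neighbor. The blank symbol $\square$ has no marks. The end symbol $\dashv$ has marks at $x=2$ and $x=6$ only. Marks occupy only even positions of row 0, so the conditions on probes hold.

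In a turn block the walker follows the top row, writing $\dashv$. It then runs down the last column to $y=0$ and steps into the next block, arriving at that block's entry cell.

Suppose an arm writes the word $w_1\dots w_m$ in one lap. In the next lap it reads $\square\,w_1\dots w_m\dashv$ and writes $m+2$ symbols, the $i$th after reading the $i$th. Reading $\dashv$ tells the walker that the next block is a turn. In lap 2 the walker instead counts blocks in its state and writes fixed initial words.

#### 3.3.2 The Four Arms

The walker carries the state of $M$. It simulates one step per lap, except that a race takes two laps. Each arm has one task and uses an alphabet of constant size, so $c$ is an absolute constant.

**The south arm holds the tape.** The last symbol of the word is the first tape cell, and the head position is flagged. The walker writes two blanks, followed by the new values of $w_1,\dots,w_m$. It has read $w_{i+1}$ by the time it writes the new value of $w_i$. It can therefore perform one Turing machine step with a buffer of constant size. The tape gains two cells per lap.

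**The east arm holds the segment.** The new value of $w_i$ is written in the block that reads $w_i$, and a blank is added at each end. A flag marks a fixed origin, and further flags mark the cells of the segment, which start at the origin. A new cell becomes available in every lap, so **grow** is always possible. For **fill**, the walker makes one Flip in each block of the segment before writing. For **halve**, it erases the first, third, fifth, and subsequent odd-numbered 1s, keeping the parity in its state.

**The west arm holds a clock.** It is laid out like the east arm, with two tracks. The first track is a binary counter with its least significant bit at the origin. It is incremented in every lap and holds $r+1$ after lap $r$. The second track is an *alarm*, to which the walker can append one bit per lap. The walker can compare the two tracks during its pass.

**The north arm is used for races.** The walker writes only blanks on this arm. For each $g$ there is a *chain* of $b$ data types, of levels $\lambda_{g,1},\dots,\lambda_{g,b}$, each of which attaches only to the east of its predecessor.

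To perform **race$(g,o)$**, the walker uses a side output at $x=2$ in the first block of the arm. This places a lead of $o$ tiles running east in row 0 of the next ring. The end of the lead exposes the input of chain $g$. The walker then forgets $g$ and $o$. On the east arm it counts the length $\ell$ of the segment and executes Wait$(\ell)$. Since levels increase along the chain, exactly $X$ data tiles of this chain attach. At least $b$ laps have passed, so the arm is long enough to hold the chain.

In the next lap the walker counts the occupied cells that it probes on the north arm, omitting the block containing $\dashv$. The lead and chain occupy an interval of $X+o$ cells starting at an even position. Hence the conditions on probes hold, and the count is $\lceil(X+o)/2\rceil$. An interval cannot be mistaken for $\dashv$, whose marks are at nonconsecutive probes.

The first probe beyond the interval fills its cell and blocks the chain. The chain can later gain at most one more tile, in a cell that the walker never visits. It therefore has no effect on later steps.

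During a race the walker remembers only a count that is at most $L$ or at most $b+2$, together with $O(1)$ further bits. At other times it remembers a state of $M$ and $O(1)$ further bits. There are $Gb$ data types and $3G$ lead types. This gives the tile count in the lemma.

#### 3.3.3 Closing the Square

When $M$ outputs $n$, a fixed routine writes

$$n=c(2R+1)+h,\qquad1\le h\le2c.$$

It keeps $h$ in its state and appends the bits of $R$ to the alarm. This takes $O(\log^2n)$ steps. Suppose $M$ took at most $n/c_0$ steps. Since $R\ge n/(2c)-2$, for a large enough constant $c_0$ the routine finishes before lap $R-1$. The walker continues until the counter equals the alarm, which happens at the end of lap $R-1$. It then knows that lap $R$ is the last.

In the last lap, move the north and east sides of ring $R$ outward by $h$ cells. The blocks along these sides become rectangles with the same local origins. The routes are as before, using the top row of each rectangle and, in turn blocks, its last column. No marks are placed, except for the $\dashv$ of the first turn block, which lies inside the square.

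The final block $(-R,R)$ has been lengthened by $h\ge1$. After reading $\dashv$ there, the walker follows the top row to the last column. This column is empty, and the walker runs down it to $y=0$ and halts.

The top rows and last columns traversed in this lap cover the whole boundary of a square of side $c(2R+1)+h=n$. The walker seals the outward sides of these boundary tiles, so all later growth is inside the square.

Growth stops only when the square is full. Indeed, a component of empty cells inside it would have at least four occupied neighbors, and one of them is not the seed. The side of that tile facing the component is neither an input nor sealed. It therefore has an output, and every output has a matching type. This proves Lemma 3.3. □

### 3.4 Computing $n$ Exactly

We use three machines, for small, medium, and large $n$. A machine can write a constant $m$ on its tape using $O(\log m)$ states. It can also convert an index in $\{1,\dots,m\}$ on its tape into a state, using a decision tree with $O(m)$ states.

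#### 3.4.1 Small Squares: Switches

**Lemma 3.4.** *For each $m$, there is a machine without races, with $O(m)$ states, that for each $1\le n<2^m$ has a setting in which it outputs $n$ with certainty in $O(\log n)$ steps.*

*Proof.* On a one-cell segment, **fill** followed by **halve** reads a coin. Use two coins of bias 0 or 1 for each bit position. One gives the bit, and the other says whether it is the last. These are the switches of [6, Section 7.1]. □

#### 3.4.2 Medium Squares: The Order of the Concentrations

**Lemma 3.5.** *There is an absolute constant $c_1$ such that, for all large $s$, some machine satisfies*

$$Gb\le(1+o(1))\frac{s}{\log s},\qquad Q+G+b+L=O\!\left(\frac{s}{\log^3s}\right),$$

*and for each $n<2^s$ has a setting in which it outputs $n$ with certainty within $s^{c_1}$ steps.*

*Proof.* Set

$$u=\lfloor\log s-5\log\log s\rfloor,\qquad b=\lceil\log^2s\rceil,\qquad G=\left\lceil\frac{s}{bu}\right\rceil,\qquad L=b2^u.$$

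Since $Gbu\ge s$, we can write $n$ in base $2^u$ with $Gb$ digits $d_{g,i}$. Set

$$\lambda_{g,i}=(i-1)2^u+d_{g,i}+1.$$

These levels increase with $i$ and lie between 1 and $L$.

The machine first idles for $b$ steps. Then, for $\ell=1,\dots,L$, it grows the segment by one cell and performs both races for every $g$. Since

$$\left\lceil\frac{X+1}2\right\rceil+\left\lceil\frac{X+2}2\right\rceil=X+2,$$

it learns $X=|\{i:\lambda_{g,i}\le\ell\}|$ for every $g$ and $\ell$. The level $\lambda_{g,i}$ is the least $\ell$ for which $X\ge i$. So the machine recovers $n$ in time polynomial in $s$.

The machine needs $O(\log s)$ states to write its parameters, $O(G)$ to select a race, $O(b)$ to record the result, and $O(1)$ for everything else. Finally, $Gb\le s/u+b$, and both $G$ and $L$ are $O(s/\log^3s)$. □

#### 3.4.3 Large Squares: Sampling

**Lemma 3.6.** *Fix an integer $q\ge2$. For all sufficiently large $D$, put*

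$$j_0=\left\lceil\frac{\log D}{2q-3}\right\rceil,\qquad s=(q+1)(j_0+1).$$

*There is a machine without races, with $O(q+\log j_0)$ states, that for each $n\ge2^s$ has a setting in which it outputs $n$ within $n/c_0$ steps with probability at least $1-\frac12n^{-D}$.*

*Proof.* Let $J=\lfloor\log n/(q+1)\rfloor$. Then $J>j_0$ and $2^{(q+1)J}\le n<2^{2(q+1)J}$. Write $n$ in base $2^J$ with digits $d_1,\dots,d_{2q+2}$, and set

$$p_0=\tfrac32\,2^{-J},\qquad p_i=(d_i+\tfrac12)2^{-J}\quad(1\le i\le2q+2).$$

To *sample coin $i$ at scale $j$*, the machine grows the segment to $2^{qj}$ cells. It then repeats the following $2^{qj}$ times: perform **fill$(i)$**, read the number of 1s in binary with $qj+1$ halvings, and add this number to a running total. The total is binomial with $m_j=2^{2qj}$ trials. Obtaining it takes only $2^{qj}(qj)^{O(1)}$ steps.

For $j=j_0,j_0+1,\dots$, the machine samples coin 0 at scale $j$. It stops at the first $j$ for which the total is at least $\theta_j=2^{-j}m_j$. At that scale it samples each other coin $i$, obtains a total $Y_i$, and takes $\lfloor2^jY_i/m_j\rfloor$ as the $i$th digit in base $2^j$.

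If the machine stops at scale $J$, its running time is $2^{qJ}(qJ)^{O(1)}$. For large $D$ this is at most $2^{(q+1)J}/c_0\le n/c_0$.

Put $K=2^{(2q-2)j_0}/(30j_0)$. Then $K/D\ge2^{j_0}/(30j_0)$, which tends to infinity with $D$. We bound the three kinds of error using (2.1).

*Stopping at a scale $j<J$.* The ratio of the threshold to the mean is $\frac23 2^{J-j}$. For every integer $i\ge1$ we have $\varphi(\frac232^i)\ge i/30$. Indeed, the values for $i=1,2$ exceed $0.037$ and $0.35$, and for $i\ge3$ it suffices to use $\varphi(x)\ge\ln x-1$. Also $(j+1)(J-j)\ge J$ and $j+1\le2^j$. So the probability is at most

$$\exp\!\left(-\frac{\theta_j(J-j)}{30}\right)\le\exp\!\left(-\frac{2^{(2q-2)j}J}{30}\right)\le e^{-KJ}.$$

*Failing to stop at scale $J$.* The mean is $\frac32\theta_J$, so the probability is at most $e^{-\theta_J/12}\le e^{-KJ}$.

*Misreading a digit at scale $J$.* This requires $|Y_i/m_J-p_i|\ge2^{-J-1}$. Its probability is at most

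$$2\exp\!\left(-\tfrac12\,2^{(2q-2)J}\right)\le2e^{-KJ},$$

because $2^{(2q-2)j}/j$ is nondecreasing in $j\ge1$.

For large $D$, the total error is therefore at most

$$(J+4q+5)\,e^{-KJ}\le\tfrac12\,2^{-2(q+1)JD}\le\tfrac12n^{-D}.$$

The machine needs states only to write $q$ and $j_0$, to select one of $2q+3$ coins, and to run a fixed program. □

### 3.5 Choice of Parameters

*Proof of Theorem 3.1.* Fix $q\ge2$, let $D=\log(1/\delta)$ be large, and take $s$ from Lemma 3.6. Enlarge $c_0$, if necessary, so that the machine of Lemma 3.4 takes at most $n/c_0$ steps whenever $n\ge c_0$. The system $\mathcal T_\delta$ has the following components. The last three are obtained through Lemma 3.3.

| Range of $n$ | Component | Tile types |
|---|---|---|
| $2\le n<c_0$ | a hard-coded path through $S_n$ for each $n$ | $O(1)$ |
| $c_0\le n<c_0s^{c_1}$ | Lemma 3.4 | $O(\log s)$ |
| $c_0s^{c_1}\le n<2^s$ | Lemma 3.5 | $(1+o(1))\,s/\log s$ |
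| $n\ge2^s$ | Lemma 3.6 | $O(q+\log s)$ |

Each hard-coded path starts north from the southwest corner, visits every cell of its square, and has all unused sides sealed. The components share the seed and its glue, and otherwise have disjoint labels. To select a component, give its first tile rank 1 and give all types of the other components rank 2. No tile of another component is then placed.

For every $n\ge2$, we thus have a ranked process that halts in $S_n$ with probability at least $1-\frac12n^{-D}$. Apply Lemma 2.1 with $N=n^2$ and $\Gamma=8|T|n^{4+D}$. This gives strictly positive concentrations with error at most $n^{-D}$.

Since $s=\frac{q+1}{2q-3}\log D+O(q)$,

$$|T|\le\left(\frac{q+1}{2q-3}+o(1)\right)\frac{\log D}{\log\log D}.$$

This holds for every fixed $q$. Letting $q$ tend to infinity sufficiently slowly with $D$ gives the constant $\frac12$. If $D$ is too small for the lemmas to apply, use the system for a larger $D$. □

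For $n\ge2^s$ only four ranks are used. So for fixed $\delta$, the ratios between concentrations are polynomial in $n$, as they are in the main construction of [6].

## 4 Lower Bounds on Tile Types and Error

Both the tile count and the error rate of Theorem 3.1 are optimal. The results of this section hold at any temperature and for any finite seed, and they allow zero concentrations.

**Theorem 4.1.** *If a TAS with $k$ tile types builds $S_n$ with error $\delta$ for every $n\ge2$, then, as $\delta\to0$,*

$$k\ge\left(\tfrac12-o(1)\right)\frac{\log\log(1/\delta)}{\log\log\log(1/\delta)}.$$

*Proof.* Let $D=\log(1/\delta)$. We may assume $k\le D$. Put $N=\lfloor\sqrt D/\log D\rfloor$, so that $(4kN^2)^{-N^2}>\delta$ for large $D$.

For $2\le n\le N$, let $\rho_n$ build $S_n$ with error $\delta$. List the types of positive concentration in nonincreasing order of $\rho_n$. The *greedy sequence* of this list always places the first attachable type on the list, at its lexicographically first available cell. Follow this sequence until it halts or exceeds $N^2$ tiles.

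Each greedy move has the largest available concentration, so it has probability at least $1/(4kN^2)$. The whole sequence therefore has probability greater than $\delta$. It follows that the sequence halts in $S_n$.

The greedy sequence depends only on the list, so different values of $n$ have different lists. There are at most $e\,k!$ lists. Hence $e\,k!\ge N-1$, which gives $k\log k\ge(\frac12-o(1))\log D$. □

**Theorem 4.2.** *For every TAS $\mathcal T$ there is a constant $C$ such that, for all sufficiently large $n$ and all $\rho$, the process fails to halt in $S_n$ with probability at least $n^{-C}$.*

*Proof.* Let $k=|T|$. Call a sequence of moves *obedient* to a ranking if every move has the least available rank. Both obedience and halting depend only on the ordered partition, into ranks, of the types that are present. There are finitely many such partitions. For each one that has a halting obedient sequence, fix such a sequence. Let $m$ bound the sizes of the assemblies that these sequences produce. The number $m$ depends only on $\mathcal T$.

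Let $n^2>m$, and suppose that $\rho$ succeeds with probability greater than $\frac12$; otherwise there is nothing to prove. Put $\Gamma=16kn^4$. Sort the positive concentrations in decreasing order, and begin a new rank wherever two consecutive ones have ratio greater than $\Gamma$. Use the concentrations as weights.

By Lemma 2.1 with $N=n^2$, the ranked process halts with probability at least $\frac14$. So we have fixed a halting obedient sequence for this partition, and it produces at most $m$ tiles.

Concentrations within a rank differ by a factor of at most $\Gamma^k$. Each move of the fixed sequence therefore has probability at least $1/(4km\Gamma^k)$. The whole sequence has probability at least

$$(4km\Gamma^k)^{-m}=n^{-O(1)},$$

and it halts with fewer than $n^2$ tiles. □

## 5 The Size of an Assembly That Represents $n$

Following [6], fix a TAS and a computable function $f$ from finite assemblies to $\mathbb N$. Say that $n$ is *represented within size $N$ with error $\delta$* if, for some $\rho$, with probability at least $1-\delta$ the process halts in an assembly $\alpha$ that has at most $N$ tiles and satisfies $f(\alpha)=n$.

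Let $\beta_\delta(k)$ be the infimum of the numbers $\beta$ for which some TAS with at most $k$ types, together with some $f$, represents every sufficiently large $n$ within size $n^\beta$ with error $\delta$.

**Theorem 5.1.** *For each fixed $0<\delta<1$,*

$$\frac2{k-1}\le\beta_\delta(k)\le\frac{2+o(1)}k.$$

*The lower bound holds for every $k\ge2$. The upper bound holds as $k\to\infty$ and is attained at temperature 2.*

Question 7.1 of [6] asks for one system that has the correct value with probability at least $1-\delta$ and, for every $\epsilon>0$ and all large $n$, has size below $n^\epsilon$ with probability at least $1-\delta$. Such a system would give $\beta_{2\delta}(k)=0$. So the answer is negative for every $\delta<\frac12$.

### 5.1 Lower Bound

We use a standard covering argument based on Hellinger affinity.

**Lemma 5.2.** *Fix a TAS with at most $k$ types, where $k\ge2$, and fix $0<\epsilon\le1$. Let $N\ge2$, and let $E_1,\dots,E_m$ be disjoint sets of assemblies with at most $N$ tiles. Suppose that for each $i$, some assignment makes the process halt in $E_i$ with probability at least $\epsilon$. Then*

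$$m=O\!\left((\sqrt N\log N)^{k-1}\right),$$

*where the implied constant depends only on $k$ and $\epsilon$.*

*Proof.* Consider the distribution of the sequence of moves, stopped when the process halts or exceeds $N$ tiles. Describe an assignment by its sorted list of types of positive concentration and the ratios between consecutive concentrations. Normalize the largest concentration to 1. We simplify the assignment in two steps.

First, let $\Gamma=32kN^2/\epsilon$, and replace every consecutive ratio greater than $\Gamma$ by $\Gamma$. The old and new assignments are $\Gamma$-separated for the same ranking, obtained by cutting the list at these places. By Lemma 2.1, the distribution changes by at most $\epsilon/4$ in total variation.

Second, let $\eta=\epsilon/(4\sqrt N)$, and round the natural logarithm of each ratio down to a multiple of $\eta/k$. Each concentration changes by a factor in $[1,e^\eta]$. So the old and new probabilities $p,p'$ of any move have ratio in $[e^{-\eta},e^\eta]$. Summing over the moves at any one assembly gives

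$$\sum\sqrt{pp'}\ge\sum\frac{p+p'}{2\cosh(\eta/2)}\ge e^{-\eta^2/8}.$$

By induction on the number of steps, the corresponding sum $A$ over stopped sequences is at least $e^{-N\eta^2/8}$. By Cauchy–Schwarz, the total variation distance is at most $\sqrt{1-A^2}\le\eta\sqrt N/2\le\epsilon/4$.

There are at most

$$e\,k!\,(1+k\ln\Gamma/\eta)^{k-1}=O\!\left((\sqrt N\log N)^{k-1}\right)$$

simplified assignments. Each $E_i$ has probability at least $\epsilon/2$ under one of them. Since the sets are disjoint, one assignment serves at most $2/\epsilon$ of them. □

Suppose every large $n$ is represented within size $n^\beta$. Apply the lemma with $\epsilon=1-\delta$ and $N=\lceil m^\beta\rceil$ to the values $m<2n\le2m$. This gives $m=O((m^{\beta/2}\log m)^{k-1})$ for all large $m$, so $\beta\ge2/(k-1)$.

### 5.2 Upper Bound

We use the standard temperature-2 simulation of a Turing machine [12, 14]. A machine with $Q$ states and $A$ symbols needs $O(QA)$ tile types, and the size of the assembly is at most a constant times the product of its time and space. Each row starts above the head with a strength-2 bond and spreads sideways by cooperatively copying the row below.

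Put $b=\lceil\log k\rceil$ and $G=\lfloor(k-\log^3k)/b\rfloor$. We add $G$ *dice*, each consisting of $b$ tile types called its *faces*. Face $i$ of die $g$ has strength-2 glues labeled $g$ on the west and $g+1$ on the east. It has no south glue, and its north glue is the tape symbol $i$. The last die instead has the ordinary copying glue on its east side.

The machine reserves tape cells $1,\dots,G$. When its head is at cell 0 in a special state, the first tile of the new row exposes glue 1 to the east. The dice then overwrite the reserved cells with independent outcomes, whose probabilities are set by the concentrations. Copying resumes beyond them. Call this a *roll*.

Given $n\ge1$, let

$$J=\left\lceil\frac{\log(n+1)}{(G-1)(b-1)}\right\rceil.$$

Give face 1 of die 1 probability $2\cdot4^{-J}$. Write $n$ with $(G-1)(b-1)$ digits in base $2^J$, and assign these digits to faces $1,\dots,b-1$ of dice $2,\dots,G$. A face with digit $d$ gets probability $(d+\frac12)/(b2^J)$. The remaining faces of each die share the remaining probability.

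For $j=1,2,\dots$, the machine makes $kj4^j$ rolls. It stops at the first $j$ for which face 1 of die 1 appears at least $kj$ times. The mean count is at most $kj/2$ for $j<J$, and it is $2kJ$ for $j=J$. By (2.1) and $\varphi(2)>\frac16$, the machine stops at $J$ except with probability at most $\sum_{j\ge1}e^{-kj/6}$.

It then makes $k^34^J$ further rolls, reads each digit from the corresponding frequency, and writes $n$ on its tape. By (2.1), some digit is wrong with probability at most $2k\exp(-k^3/(2b^2))$. For large $k$, the total error is below $\delta$. The function $f$ reads the last row.

The machine has $O(\log k)$ states and $O(\log k)$ symbols. So the system has $Gb+O(\log^2k)\le k$ tile types. For fixed $k$, a successful run takes time $4^JJ^{O(1)}$ and space $J^{O(1)}$. Its assembly therefore has size at most

$$n^{2/((G-1)(b-1))}(\log n)^{O(1)}.$$

Since $(G-1)(b-1)=(1-o(1))k$, this completes the proof of Theorem 5.1. □

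## 6 Conclusion

### 6.1 Limitations

The constants in the construction are large, and we have not tried to reduce them. The construction also uses widely separated concentrations, especially for medium squares. In contrast, Doty's temperature-2 construction can be modified to use nearly uniform ones [6, Section 6.3].

Some separation is unavoidable when the error is small and all concentrations are positive. Suppose a system with $k$ types can halt in $S_2$. Suppose it also builds another square with error $\delta$, using positive concentrations whose largest ratio is $\Lambda$. A halting sequence for $S_2$ has at most three moves, so under these concentrations it has probability at least $(16k\Lambda)^{-3}$. Hence $\Lambda\ge\delta^{-1/3}/(16k)$. We do not claim that our ratios are optimal.

### 6.2 Open Questions

The last bound does not grow with $n$, while our ratios do.

**Question 6.1.** *For fixed $\delta$, can a single temperature-1 system build all large squares with error $\delta$ using concentration ratios bounded independently of $n$?*

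Our upper bound on $\beta_\delta(k)$ uses cooperation in order to devote almost every tile type to a face of a die.

**Question 6.2.** *Can the exponent $(2+o(1))/k$ of Theorem 5.1 be attained at temperature 1?*
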